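# Weaving a slab into infinitely many robust clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mester proved that the slab $\mathbb Z^2\times\{0,1\}$ carries an invariant bond percolation with infinitely many clusters of critical probability less than $1$. We give a short proof: colour the rows of one layer and the columns of the other, and keep the monochromatic edges. With a dyadic colouring, every cluster is a stretched square lattice. With a different colouring, every cluster has critical probability at most $1/2$. We also deduce from Euler's formula Mester's companion result that $\mathbb Z^2$ admits at most two such clusters.

## 1. Introduction

A bond percolation on a graph is a random spanning subgraph, and its components are called *clusters*. It is *invariant* if its law is preserved by every automorphism of the graph.

In *Bernoulli$(p)$ percolation* on a graph $C$, each edge is open with probability $p$, independently of the others. Let $p_c(C)$ be the infimum of the $p$ for which there is almost surely an infinite open component. A cluster $C$ is *robust* if $p_c(C)<1$.

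Let $S$ be the slab $\mathbb Z^2\times\{0,1\}$ with nearest-neighbour edges. Our purpose is to give a simple proof of the main theorem of Mester [M, Theorem 1.1].

**Theorem 1.** *There is an invariant bond percolation on $S$ that almost surely has infinitely many robust clusters.*

### Previous work

Häggström and Mester [HM] constructed a translation-invariant site percolation on $\mathbb Z^2$ with a robust open cluster and a robust closed cluster. Their "random forks" process is built from a hierarchy of nested windows.

Mester's proof of Theorem 1, the only earlier proof I know of, starts from that process. It arranges the rectangles of the process in a one-ended tree and cuts them into a growing number of slices. It then matches slices by random injections and folds them through the second layer to avoid unwanted intersections. Robustness comes from a Bollobás–Riordan crossing estimate, the Harris–FKG inequality, and the multiscale estimates of [HM].

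Mester also proved that an invariant percolation on $\mathbb Z^2$ has at most two robust clusters [M, Theorem 1.2]. That proof uses planar duality, ends of clusters and mass transport. For related structural results in the plane, see Burton and Keane [BK2] and the recent classification of end structures by Garcia-Sanchez [GS].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It needs no forks, trees, slicing, folding, crossing estimates or correlation inequalities. Its only input from percolation theory is the Peierls bound [G, Theorems 1.10 and 1.33]:

**(P)** There is $q<1$ such that independent site percolation on $\mathbb Z^2$ with density greater than $q$ almost surely has an infinite component.

In our example, moreover, every vertex lies in a robust cluster, and every cluster is periodic and has positive density.

Sections 3 and 4 are not needed for Theorem 1. They recover the other conclusions of [M]. First, Mester's argument runs at one fixed $p>1/2$, so it bounds $p_c$ uniformly over the clusters, although his theorem does not assert this. Changing the colouring in our construction gives such a bound too.

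**Theorem 2.** *There is an invariant bond percolation on $S$ that almost surely has infinitely many clusters, all of which satisfy $p_c\le 1/2$.*

Second, we give a new proof of the planar result that uses no duality, ends or mass transport.

**Theorem 3.** *A translation-invariant bond percolation on $\mathbb Z^2$ almost surely has at most two robust clusters.*

Several ingredients are borrowed. Using the second layer to let clusters pass one another is the idea behind [M]. The dyadic partition in Section 2 is the familiar one coming from the $2$-adic odometer. Chaining crossings of widening rectangles, as in Section 3, is classical and is also used in [HM, M]. The comparison of volume with boundary in Section 4 follows Burton and Keane [BK1].

## 2. Proof of Theorem 1

*Row $y$* is the line $\mathbb Z\times\{y\}\times\{0\}$, and *column $x$* is the line $\{x\}\times\mathbb Z\times\{1\}$. The rows and columns together partition the vertices of $S$. Row $y$ is joined to column $x$ by the edge from $(x,y,0)$ to $(x,y,1)$, which we call the *rung at $(x,y)$*.

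**Step 1: a random partition of $\mathbb Z$.** Put $R_0=\mathbb Z$. For $k\ge1$, the residue class $R_{k-1}$ modulo $2^{k-1}$ splits into two classes modulo $2^k$. Toss a fair coin to name one of them $A_k$ and the other $R_k$.

A given integer lies in $R_k$ with probability $2^{-k}$, so almost surely $A_1,A_2,\dots$ partition $\mathbb Z$. The $2^k$ possible values of $(A_1,\dots,A_k)$ are equally likely and are permuted by translations. Hence the law of the sequence $(A_k)$ is translation-invariant.

**Step 2: the weave.** Let $(B_k)$ be an independent copy of $(A_k)$. Give colour $k$ to the vertices of the columns $x\in A_k$ and of the rows $y\in B_k$. Let $\omega$ consist of the edges of $S$ whose endpoints have the same colour. The law of $\omega$ is invariant under the translations of $\mathbb Z^2$.

Every row of colour $k$ is joined by a rung to every column of colour $k$. Thus the vertices of colour $k$ form a single cluster $C_k$, and the clusters of $\omega$ are exactly $C_1,C_2,\dots$.

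**Step 3: each $C_k$ is robust.** The set $A_k\times B_k$ is a translate of the square lattice $2^k\mathbb Z^2$. To each of its sites $(x,y)$ assign the connected subgraph of $C_k$ made of

- the rung at $(x,y)$,
- the row segment from $(x,y,0)$ to $(x+2^k,y,0)$, and
- the column segment from $(x,y,1)$ to $(x,y+2^k,1)$.

These subgraphs are edge-disjoint, each has $2^{k+1}+1$ edges, and those of neighbouring sites share a vertex.

Perform Bernoulli$(p)$ percolation on $C_k$, and call a site *good* if all edges of its subgraph are open. Sites are good independently, with probability $p^{2^{k+1}+1}$. By (P), for $p<1$ close enough to $1$ there is almost surely an infinite connected set of good sites. The union of their subgraphs is infinite, connected and open. So $p_c(C_k)<1$.

**Step 4: the remaining symmetries.** A rung lies in four $4$-cycles, while every other edge lies in three. So an automorphism of $S$ preserves the set of rungs, and is therefore an automorphism of $\mathbb Z^2$, possibly followed by the exchange of the layers. Hence $\operatorname{Aut}(S)$ is generated by the normal subgroup of translations and the group $F$ of the $16$ automorphisms that preserve the rung at $(0,0)$.

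Let $f$ be a uniform element of $F$, independent of $\omega$. The law of $f\omega$ is $F$-invariant because $f$ is uniform. It is translation-invariant because the translations form a normal subgroup. So $f\omega$ is invariant, and its clusters are isomorphic to $C_1,C_2,\dots$. ∎

## 3. Proof of Theorem 2

In the example above, $p_c(C_k)\to1$ as $k\to\infty$. To obtain a uniform bound, we make each colour occupy long intervals. From now on, intervals are intervals of integers, and their length is their cardinality.

Call $A\subset\mathbb Z$ *wide* if, for all large $n$, the set $A\cap[0,2^n]$ contains an interval of length $n^3$.

**A partition into wide sets.** Cut $\mathbb Z$ into intervals by a stationary renewal process whose gap length $\ell$ satisfies
$$\mathbf P(\ell\ge t)=t^{-2},\qquad t=1,2,\dots$$
This process exists because $\mathbf E\ell=\pi^2/6$ is finite. Colour the intervals independently, using colour $k\ge1$ with probability $2^{-k}$. Let $A_k$ be the set of integers of colour $k$. The law of $(A_k)$ is translation-invariant.

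Consider the first $2^{n-1}$ intervals to the right of the one containing $0$. Their lengths are independent copies of $\ell$. Since $\mathbf E\ell<2$, the strong law of large numbers shows that almost surely they all lie in $[0,2^n]$ for all large $n$. The probability that none of them has both colour $k$ and length at least $n^3$ is
$$(1-2^{-k}n^{-6})^{2^{n-1}},$$
which is summable in $n$. By the Borel–Cantelli lemma, almost surely every $A_k$ is wide.

Steps 2 and 4 of Section 2 apply unchanged to this partition. Theorem 2 therefore follows from the next lemma.

**Lemma.** *Let $A,B\subset\mathbb Z$ be wide, and let $C$ be the subgraph of $S$ induced by the columns $x\in A$ and the rows $y\in B$. Then $p_c(C)\le1/2$.*

**Proof.** Fix $p\in(1/2,1)$. There is $c>0$ such that, in Bernoulli$(p)$ percolation on $\mathbb Z^2$ and for all $L,w\ge1$,
$$\mathbf P\bigl([0,L]\times[1,w]\text{ has no open left–right crossing}\bigr)\le Le^{-cw}.\tag{1}$$
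Indeed, if there is no crossing, then one of the $L$ dual vertices just below the rectangle is joined to distance $w$ by a dual path that crosses only closed edges. The dual parameter $1-p$ is below $p_c(\mathbb Z^2)=1/2$ [K]. In subcritical percolation, the probability of a connection from a given vertex to distance $w$ is at most $e^{-cw}$ [G, Theorem 5.4]. This gives (1).

Now perform Bernoulli$(p)$ percolation on $C$. For each large $n$, choose $n$ disjoint intervals $I\subset A\cap[0,2^n]$ and $n$ disjoint intervals $J\subset B\cap[0,2^n]$, all of length $n^2$. They define $n$ horizontal and $n$ vertical rectangles in $C$, namely
$$[0,2^{n+1}]\times J\times\{0\}\qquad\text{and}\qquad I\times[0,2^{n+1}]\times\{1\}.$$
We have $\sum_n 2n\,2^{n+1}e^{-cn^2}<\infty$. By (1) and Borel–Cantelli, almost surely for all large $n$ each of these $2n$ rectangles has an open lengthwise crossing.

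Condition on the states of all edges other than rungs. Choose one such crossing in each of the $2n$ rectangles, and call these the *paths of level $n$*. The rungs of $C$ are still independently open with probability $p$.

Take a horizontal path of level $n$, with interval $J$, and a vertical path of level $n+1$, with interval $I$. Since $I\subset[0,2^{n+1}]$ and $J\subset[0,2^{n+2}]$, their projections to $\mathbb Z^2$ contain a left–right and a top–bottom crossing of $I\times J$, respectively. The projections therefore meet at a point of $I\times J$. The rung at that point belongs to $C$ and joins the two paths.

The $n+1$ choices of $I$ are disjoint, so they give distinct rungs. The same argument applies with horizontal and vertical exchanged. Thus every path of level $n$ is joined to paths of level $n+1$ by at least $n+1$ rungs. The conditional probability that, for some path of level $n$, all these rungs are closed is at most $2n(1-p)^{n+1}$, which is summable.

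So almost surely, for all large $n$, every path of level $n$ is joined by an open rung to a path of level $n+1$. Following these connections gives an infinite open component. Since $p>1/2$ was arbitrary, $p_c(C)\le1/2$. ∎

## 4. Proof of Theorem 3

Suppose that a translation-invariant percolation $\omega$ on $\mathbb Z^2$ has at least three robust clusters with positive probability. Then, for some $p<1$, it has three clusters with $p_c<p$ with positive probability.

Let $\xi$ be an independent Bernoulli$(p)$ percolation on $\mathbb Z^2$, and put $\eta=\omega\cap\xi$. Then $\eta$ is translation-invariant and has at least three infinite clusters with positive probability. Fix a square $Q$ of $s\times s$ vertices that meets at least three of them with positive probability.

Call a translate of $Q$ a *junction* if it meets no infinite cluster of $\eta$ but is adjacent in $\mathbb Z^2$ to at least three of them.

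**Junctions have positive probability.** Let $D$ be the finite set of lattice edges with an endpoint in $Q$. If an infinite cluster $C$ of $\eta$ meets $Q$, then $C\setminus Q$ has finitely many components, all adjacent to $Q$, and at least one of them is infinite. So whenever $Q$ meets three infinite clusters of $\eta$, it is a junction for the configuration $\eta\setminus D$.

The configuration $\eta\setminus D$ is independent of the event $\{\xi\cap D=\emptyset\}$. This event has positive probability, and on it $\eta=\eta\setminus D$. Hence
$$\delta:=\mathbf P(Q\text{ is a junction})>0.$$

**Planarity allows few junctions.** Tile a square $\Lambda$ of $ns\times ns$ vertices by $n^2$ translates of $Q$. Let $M$ be the number of tiles that are junctions, so that $\mathbf EM=\delta n^2$.

Let $N$ be the number of infinite clusters of $\eta$ adjacent to at least one of these junctions. Each such cluster contains one of the $4ns$ vertices outside $\Lambda$ that are adjacent to $\Lambda$. Thus $N\le4ns$.

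The $M$ junctions and the $N$ clusters are pairwise disjoint connected subgraphs of $\mathbb Z^2$. Replace each cluster by a finite connected subgraph containing all of its vertices adjacent to these junctions. Contract each of the $M+N$ subgraphs to a point, keep one edge for each adjacent junction–cluster pair, and delete everything else.

The result is a simple bipartite planar graph with $M+N$ vertices and at least $3M$ edges. By Euler's formula, such a graph has at most twice as many edges as vertices. So $3M\le2(M+N)$, which gives
$$M\le 2N\le 8ns.$$
Taking expectations yields $\delta n^2\le8ns$, which is false for large $n$. ∎
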